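# The topological Pach number and the Bukh–Hubard conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány, Meshulam, Nevo and Tancer proved that the topological Pach number satisfies $\tau(d,n)=O(d\,n^{1/d})$. Bukh and Hubard improved this to $30(\ln n)^{1/(d-1)}$. They conjectured that this order is correct for maps into every $d$-manifold other than the sphere. We prove their conjecture for all topological manifolds, with a constant independent of the manifold. We also give a new construction showing that $\tau(d,n)^{d-1}\le(1+1/d+o(1))\log_2 n$. Together, these results show that for $n\ge n_0(d)$ the answer for $\mathbb R^d$, and for every other $d$-manifold except the sphere, is $\bigl(1+O(\frac{\ln d}{d})\bigr)(\ln n)^{1/(d-1)}$.

## 1. Introduction

Throughout, $d\ge2$, the sets $V_0,\dots,V_d$ are disjoint and have $n$ elements each, and $X=V_0*\dots*V_d$ is their join. We order the vertices of each face by their parts and identify the $d$-faces with the elements of $V=V_0\times\dots\times V_d$. A *ridge* is a $(d-1)$-face. A *$t$-box* is a set $Z_0\times\dots\times Z_d$ with $Z_i\subseteq V_i$ and $|Z_i|=t$. Manifolds are connected topological manifolds without boundary. They need not be compact or triangulable.

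For a $d$-manifold $M$, let $f_M(n)$ be the largest $t$ such that every continuous map $\phi:X\to M$ admits a $t$-box $Z$ with $\bigcap_{\sigma\in Z}\phi(\sigma)\ne\emptyset$. The *topological Pach number* is $\tau(d,n)=f_{\mathbb R^d}(n)$. Since $\mathbb R^d$ embeds in $M$, we always have $f_M(n)\le\tau(d,n)$.

### Previous results

For affine maps to $\mathbb R^d$, Pach's selection theorem [12] gives a box with $t\ge c_dn$. Bárány, Meshulam, Nevo and Tancer [1] showed that continuous maps behave differently:
$$c_d(\ln n)^{1/d}\le\tau(d,n)\le O(d)\,n^{1/d}.$$

Bukh and Hubard [2] proved the following for large $n$:

- $\tau(d,n)\le30(\ln n)^{1/(d-1)}$;
- $f_M(n)\ge10^{-14}\ln n$ for every surface $M\ne S^2$;
- $f_{S^d}(n)=\Theta_d((\ln n)^{1/d})$.

They conjectured that $f_M(n)=\Theta((\ln n)^{1/(d-1)})$ for every $d$-manifold $M$ other than $S^d$.

They also observed that a hypergraph version of Nikiforov's blow-up theorem would prove the conjecture for piecewise linear manifolds that are non-compact or not simply connected. Mubayi [10] has recently proved that version: a $k$-uniform hypergraph with a positive density of copies of a fixed clique contains a blow-up of the clique with parts of size $\Omega((\ln n)^{1/(k-1)})$.

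So for these manifolds, including $\mathbb R^d$, the order of magnitude follows by combining [2] and [10]. The constant obtained in this way tends to $0$ as $d\to\infty$, and in general it depends on $M$. This route does not reach closed simply connected manifolds. Bukh and Hubard single out $S^2\times S^2$ as a case they could not handle even assuming the blow-up theorem.

### New results

In the two theorems below, $d$ is fixed and $n\to\infty$.

**Theorem 1.** $\displaystyle \tau(d,n)^{d-1}\le\Bigl(1+\frac1d+o(1)\Bigr)\log_2n.$

Define $N_0=1$ and $N_k=1+(k+1)N_{k-1}$. Thus $N_2=10$ and $N_d=(d+1)!\sum_{j=1}^{d+1}1/j!<2(d+1)!$.

**Theorem 2.** For every $d$-manifold $M$ not homeomorphic to $S^d$,
$$f_M(n)^{d-1}\ge(1-o(1))\frac{\ln n}{C_d},\qquad C_d=2(d+1)\ln(8^{d+1}eN_d)=O(d^2\ln d).$$
The $o(1)$ term is independent of $M$. If $M$ is non-compact, then $C_d$ may be replaced by $(d+1)\ln(eN_d)$.

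Theorem 2 proves the Bukh–Hubard conjecture. The two theorems also determine the leading constant asymptotically in $d$.

**Corollary 3.** There is an absolute constant $A$ such that for all $d\ge2$, all $n\ge n_0(d)$ and all $d$-manifolds $M\not\cong S^d$,
$$1-\frac{A\ln d}{d}\ \le\ \frac{f_M(n)}{(\ln n)^{1/(d-1)}}\ \le\ \frac{\tau(d,n)}{(\ln n)^{1/(d-1)}}\ \le\ 1+\frac Ad.$$
Moreover, for all $d\ge 2$ and $n\ge n_0(d)$,
$$0.1\,(\ln n)^{1/(d-1)}\le\tau(d,n)\le(2.17\ln n)^{1/(d-1)}.$$

*Proof.* Take $(d-1)$-th roots in Theorems 1 and 2. For the numerical upper bound, use $1.5/\ln2<2.17$. For the numerical lower bound we need $(d+1)\ln(eN_d)<10^{d-1}$. The left side is less than $9.91$ for $d=2$, and at most $(d+1)^3$ for $d\ge3$. ∎

We do not determine the exact constant for any fixed $d$.

### Methods

Section 2 proves Theorem 1. As in [2], we randomize the images of the ridges. Bukh and Hubard push each ridge to a random side of a hyperplane. We instead add a random multiple of a sphere to it, and analyse the resulting winding numbers using the Cauchy–Davenport theorem.

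The lower bound starts from the observation in [2] that one gains when the intersection cochain of a point is a coboundary. Section 3 shows, by a degree argument, that this holds modulo some prime on every manifold except the sphere.

Section 4 finds large boxes in the support of a coboundary. The proof shares two ingredients with Mubayi's: a vertex is copied across its class, and only few patterns can occur. The bound on $t^{d-1}$ in [10] is proportional to the density $\gamma$. For coboundaries we obtain a bound of order $1/\ln(e/\gamma)$, uniformly in the prime. This is what makes Corollary 3 possible. No result of [1], [2] or [10] is used in the proofs.

We write $H$ for Shannon entropy with natural logarithms, $[t]=\{1,\dots,t\}$, and $y_{-i}$ for the tuple $y$ with coordinate $i$ deleted.

## 2. The upper bound

### 2.1 A counting lemma

**Lemma 4.** For every $\varepsilon>0$ there is an integer $m$ such that the following holds for all $t\ge t_0(d,\varepsilon)$ and all $b:[t]^d\to\{-1,0,1\}$. Let the $dt^{d-1}$ variables $a_i(y_{-i})$, for $i\in[d]$ and $y\in[t]^d$, be independent and uniform on $Q=\{-m,\dots,m\}$. Then
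$$\Pr\Bigl[\sum_{i=1}^da_i(y_{-i})\ne b(y)\text{ for all }y\in[t]^d\Bigr]\le\exp\bigl(-(d\ln2-\varepsilon)t^{d-1}\bigr).$$

*Proof.* Choose a prime $P$ so large that $m=\lfloor(P-2)/d\rfloor$ satisfies
$$d\ln\frac{2m+1}{m+2}\ge d\ln2-\frac\varepsilon3.\tag{1}$$
Note that $dm+2\le P\le dm+d+1$.

*Step 1: product sets.* Suppose $Q_1,\dots,Q_d\subseteq Q$ are nonempty and $Q_1+\dots+Q_d$ misses some $b_0\in\{-1,0,1\}$. Every element of this sumset differs from $b_0$ by at most $dm+1<P$. Hence the sumset also misses $b_0$ modulo $P$.

The Cauchy–Davenport theorem says that the sumset modulo $P$ has at least $\min\{P,\sum_i|Q_i|-d+1\}$ elements. Therefore $\sum_i|Q_i|\le P+d-2\le d(m+2)$, and
$$\prod_i|Q_i|\le(m+2)^d.\tag{2}$$

*Step 2: nearly independent coordinates.* For a random vector $\zeta\in Q^d$, put
$$\operatorname{TC}(\zeta)=\sum_iH(\zeta_i)-H(\zeta).$$
This is nonnegative, and it vanishes exactly when the coordinates are independent. We claim that there is $L=L(d,m,\varepsilon)$ such that
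$$\sum_iH(\zeta_i)\le d\ln(m+2)+\frac\varepsilon3+L\operatorname{TC}(\zeta)\tag{3}$$
whenever $\sum_i\zeta_i$ almost surely avoids some fixed $b_0\in\{-1,0,1\}$.

Indeed, the laws of such vectors with $\sum_iH(\zeta_i)\ge d\ln(m+2)+\varepsilon/3$ form a compact set. By (2), this set contains no product law. So $\operatorname{TC}$ is bounded away from zero on it. Since $\sum_iH(\zeta_i)$ is bounded, (3) follows.

*Step 3: conditioning.* We now make the coordinates nearly independent by revealing a few variables. This is a version of the "pinning" or "correlation rounding" technique; see, for example, [14].

Let $\Omega$ be the set of the $dt^{d-1}$ indices $(i,y_{-i})$. Let $\mathcal A\subseteq Q^\Omega$ be the set of arrays in the event of the lemma. We may assume it is nonempty. From now on, let $a$ be uniform on $\mathcal A$, and put $\zeta^y=(a_i(y_{-i}))_{i\in[d]}$. For $F\subseteq\Omega$, define
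$$\Phi(F)=\sum_{\omega\in\Omega}H(a_\omega\mid a_F).$$
Choose $F$ minimizing $\Phi(F)+\sqrt t\,|F|$. Comparison with the empty set gives $|F|\le dt^{d-3/2}\ln|Q|$.

For $i\in[d]$ and $w\in[t]$, let $F_{i,w}=\{(j,y_{-j}):j\ne i,\ y_i=w\}$. This set has $(d-1)t^{d-2}$ elements. When $y_i=w$, it contains the indices of all $\zeta^y_j$ with $j\ne i$. Conditioning does not increase entropy, so the minimality of $F$ gives
$$\sum_{y:\,y_i=w}\Bigl(H(\zeta_i^y\mid a_F)-H(\zeta_i^y\mid a_F,\zeta_1^y,\dots,\zeta_{i-1}^y)\Bigr)\le\Phi(F)-\Phi(F\cup F_{i,w})\le dt^{d-3/2}.$$
Sum over $i$ and $w$ and use the chain rule. This gives
$$\sum_y\operatorname{TC}(\zeta^y\mid a_F)\le d^2t^{d-1/2},$$
where $\operatorname{TC}(\cdot\mid a_F)$ is the average of $\operatorname{TC}$ over the conditional laws.

Each variable occurs in exactly $t$ of the vectors $\zeta^y$. Applying (3) to their conditional laws, we get
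$$t\,\Phi(F)=\sum_y\sum_iH(\zeta^y_i\mid a_F)\le t^d\Bigl(d\ln(m+2)+\frac\varepsilon3\Bigr)+Ld^2t^{d-1/2}.$$
Hence, for large $t$,
$$\ln|\mathcal A|=H(a)\le|F|\ln|Q|+\Phi(F)\le t^{d-1}\Bigl(d\ln(m+2)+\frac{2\varepsilon}3\Bigr).$$
Divide $|\mathcal A|$ by $(2m+1)^{dt^{d-1}}$ and use (1). ∎

### 2.2 Maps with prescribed winding numbers

Fix a map $\psi:X\to\mathbb R^d$ that is affine on faces. Place the vertices generically, with all of $V_0$ higher in the last coordinate than all other vertices. Genericity gives three properties:

- each $d$-face $\sigma$ maps onto a nondegenerate simplex $T_\sigma$;
- the images of any $d+1$ pairwise disjoint ridges have no common point;
- no two vertices lie on the same vertical line.

Let $\epsilon_\sigma=\pm1$ be the winding number of $\psi|_{\partial\sigma}$ about the interior points of $T_\sigma$. For $p\in\mathbb R^d$, put $g_p(\sigma)=\epsilon_\sigma$ if $p\in\operatorname{int}T_\sigma$, and $g_p(\sigma)=0$ otherwise.

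Write $d$-faces as $\sigma=(v,y)$ with $v\in V_0$ and $y\in V_1\times\dots\times V_d$.

**Lemma 5.** Assign an integer $a_i(v,y_{-i})$ to each ridge $(v,y_{-i})$ meeting $V_0$, and put $w(v,y)=\sum_{i=1}^da_i(v,y_{-i})$. There is a continuous map $\phi:X\to\mathbb R^d$ with the following property. For each $p\in\mathbb R^d$ there is a set $E_p$ of at most $d^2+2$ vertices such that every $d$-face $\sigma$ disjoint from $E_p$ satisfies
$$p\in\phi(\sigma)\ \Longrightarrow\ w(\sigma)+g_p(\sigma)\ne0.$$

*Proof.* Choose concentric closed balls $D_v$, for $v\in V_0$, with distinct radii, each containing $\psi(X)$ in its interior. Let $S_v$ be the union of $\partial D_v$ and the vertical segment going up from $\psi(v)$ to $\partial D_v$. Then $S_v$ deformation retracts onto $\partial D_v$. Each point of $\mathbb R^d$ lies in at most two of the sets $S_v$. If $v\in\sigma$, then $T_\sigma\cap S_v=\{\psi(v)\}$.

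*The ridges.* Put $\phi=\psi$ on the $(d-2)$-skeleton and on the ridges disjoint from $V_0$.

Now let $\rho=(v,y_{-i})$ be a ridge. Orient it as part of the boundary of $(v,y)$; this orientation does not depend on $y_i$. Choose a closed $(d-1)$-ball $O$ in the interior of $\rho$. As $\rho$ is convex, there is a continuous map $r:\rho\to\rho$ that fixes $\partial\rho$ pointwise and sends $O$ to $v$.

Outside $O$, put $\phi=\psi\circ r$. On $O$, let $\phi$ be a map $(O,\partial O)\to(S_v,\psi(v))$ such that the induced map of the sphere $O/\partial O$ has winding number $a_i(v,y_{-i})$ about the points of $D_v\setminus S_v$. Such a map exists because $S_v$ deformation retracts onto $\partial D_v$.

For $\sigma=(v,y)$ we now have $\phi(\partial\sigma)\subseteq\partial T_\sigma\cup S_v$. Each map $r$ is homotopic to the identity relative to the boundary, and the inserted spheres contribute additively in homology. So the winding number of $\phi|_{\partial\sigma}$ about any $q\in D_v\setminus(\partial T_\sigma\cup S_v)$ is $w(\sigma)+g_q(\sigma)$.

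*The $d$-faces.* We extend $\phi$ over $\sigma$ with image in a set $Y_\sigma$ chosen as follows.

1. If $w(\sigma)=0$, let $Y_\sigma=T_\sigma\cup S_v$, and pick $q\in D_v\setminus Y_\sigma$.
2. If $w(\sigma)=-\epsilon_\sigma$, let $Y_\sigma=D_v\setminus\operatorname{int}T_\sigma$, and pick $q\in\operatorname{int}T_\sigma$.
3. Otherwise, let $Y_\sigma=D_v$.

In cases 1 and 2, the inclusion $Y_\sigma\to\mathbb R^d\setminus\{q\}$ is a homotopy equivalence: both spaces deformation retract onto $\partial D_v$ in case 1, and onto $\partial T_\sigma$ in case 2. The winding number about $q$ is zero. By Hopf's degree theorem, $\phi|_{\partial\sigma}$ is null-homotopic in $Y_\sigma$, so the extension exists. In case 3 it exists by convexity.

In each case, every $p\in Y_\sigma\setminus(\partial T_\sigma\cup S_v)$ satisfies $w(\sigma)+g_p(\sigma)\ne0$.

*The exceptional vertices.* Given $p$, take a maximal family of pairwise disjoint ridges whose $\psi$-images contain $p$. It has at most $d$ members. Let $E_p$ consist of their vertices together with all $v\in V_0$ such that $p\in S_v$. If $\sigma=(v,y)$ is disjoint from $E_p$, then $p\notin S_v$, and $p\notin\partial T_\sigma$ by maximality. ∎

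### 2.3 Proof of Theorem 1

Fix $0<\varepsilon<1$ and take $Q$ from Lemma 4. Choose all the integers $a_i(v,y_{-i})$ independently and uniformly from $Q$. Let $t$ be the least positive integer with
$$(d\ln2-\varepsilon)t^{d-1}\ge(d+1+\varepsilon)\ln n.$$

The ridges span $(d+1)n^d$ hyperplanes, and $g_p$ depends only on which face of their arrangement contains $p$. So there are $O_d(n^{d^2})$ different functions $g_p$.

Fix one of them, and fix a $t$-box $Z=Z_0\times\dots\times Z_d$. Different vertices $v\in Z_0$ involve disjoint sets of random variables. Apply Lemma 4 to each $v\in Z_0$, with $b(y)=-g_p(v,y)$. The probability that $w+g_p$ is nowhere zero on $Z$ is then at most
$$\exp\bigl(-(d\ln2-\varepsilon)t^d\bigr)\le n^{-(d+1+\varepsilon)t}.$$

There are at most $n^{(d+1)t}$ boxes, so the union bound over all boxes and all functions $g_p$ is $O_d(n^{d^2-\varepsilon t})=o(1)$. Hence we can choose the integers so that, for every $p$, the function $w+g_p$ has a zero in every $t$-box.

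Let $\phi$ be the map from Lemma 5. Any $(t+d^2+2)$-box contains a $t$-box avoiding $E_p$, and hence a face whose image misses $p$. Thus $\tau(d,n)\le t+d^2+1$. Since $\varepsilon$ was arbitrary, the theorem follows. ∎

## 3. A dense coboundary with a common point

We use the standard fact that $X$ is homotopy equivalent to a wedge of $d$-spheres.

### 3.1 What distinguishes the sphere

**Lemma 6.** Let $M$ be a $d$-manifold not homeomorphic to $S^d$. There is a prime $\ell$ such that $M$ is $\mathbb F_\ell$-orientable and every continuous $\phi:X\to M$ induces the zero map $H^d(M;\mathbb F_\ell)\to H^d(X;\mathbb F_\ell)$. If $M$ is non-compact, one may take $\ell=2$.

*Proof.* Over a field, cohomology is dual to homology. So for the vanishing it suffices that $g_*[S^d]\in H_d(M;\mathbb Z)$ is divisible by $\ell$ for every map $g:S^d\to M$.

If $M$ is non-compact or non-orientable, then $H_d(M;\mathbb Z)=0$ [8, Theorem 3.26 and Proposition 3.29], and we take $\ell=2$.

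Now let $M$ be closed and orientable. The degrees of maps $S^d\to M$ form a subgroup $k\mathbb Z$ with $k\ge0$, namely the image of the Hurewicz homomorphism. If $k\ne1$, any prime dividing $k$ works.

It remains to rule out a map $g:S^d\to M$ of degree one. Since $d\ge2$, such a map lifts to the universal cover. The cover is compact, because otherwise $\deg g=0$. Its number of sheets divides $\deg g$. Hence $M$ is simply connected.

For $0<j<d$ and $\alpha\in H^j(M;\mathbb Z)$, we have
$$[M]\frown\alpha=g_*([S^d]\frown g^*\alpha)=0.$$
By Poincaré duality, $H_{d-j}(M;\mathbb Z)=0$. Thus $g$ is a homology isomorphism between simply connected spaces. Manifolds have the homotopy type of CW complexes, so $g$ is a homotopy equivalence by Whitehead's theorem.

A closed topological manifold homotopy equivalent to $S^d$ is homeomorphic to $S^d$. This is classical for $d=2$, and is due to Perelman [13] for $d=3$, Freedman [4] for $d=4$, and Newman [11] for $d\ge5$. This contradicts the hypothesis. ∎

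### 3.2 Gromov's argument

Cochains on $X$ are simplicial, with coefficients in $\mathbb F_\ell$. For $b\in C^k(X)$, let $\|b\|$ be the fraction of faces in $V_0\times\dots\times V_k$ on which $b$ is nonzero. All other $k$-faces are ignored. The function $\|\cdot\|$ is subadditive and is unchanged by a change of sign.

**Lemma 7.** If $1\le k\le d$ and $b\in C^k(X)$ is a coboundary, then $b=\delta a$ for some $a$ with $\|a\|\le\|b\|$.

*Proof.* By averaging, choose $v\in V_k$ such that $b(\rho,v)\ne0$ for at most a fraction $\|b\|$ of the faces $\rho\in V_0\times\dots\times V_{k-1}$.

Write $b=\delta a'$. Define a $(k-2)$-cochain $e$ by $e(\pi)=a'(\pi,v)$ for faces $\pi\subseteq V_0\cup\dots\cup V_{k-1}$, and $e(\pi)=0$ otherwise. For $k=1$ we use the augmented cochain complex. Put $a=a'+(-1)^k\delta e$. Then $\delta a=b$, and $a(\rho)=(-1)^kb(\rho,v)$ for all $\rho\in V_0\times\dots\times V_{k-1}$. ∎

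Given $\phi:X\to M$, call $c\in C^d(X)$ a *witness* if $c$ is a coboundary and some point of $M$ lies in $\phi(\sigma)$ for all $\sigma$ with $c(\sigma)\neq0$.

**Proposition 8.** Let $M$ and $\ell$ be as in Lemma 6. Every continuous $\phi:X\to M$ has a witness $c$ with $\|c\|\ge1/N_d$.

The proof is Gromov's filling argument [6]; see also [3], and Karasev's version for several measures [9]. We use the Thom class so that neither a triangulation nor general position is needed.

*Proof.* Let $\gamma$ be the largest value of $\|c\|$ over all witnesses. Suppose that $N_d\gamma<1$.

*Step 1: lower-dimensional faces.* For $p\in M$, let $a$ be the indicator cochain of the faces in $V_0\times\dots\times V_{d-1}$ whose images contain $p$. Then $\delta a$ is a witness and $\|\delta a\|=\|a\|$. Hence $\|a\|\le\gamma$.

If the image of a face contains $p$, so does the image of every larger face. It follows that, for each $j<d$, the image of at most a fraction $\gamma$ of the faces in $V_0\times\dots\times V_j$ contains $p$.

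*Step 2: intersection cochains.* Since $M$ is $\mathbb F_\ell$-orientable, it has a Thom class [5, §30]. That is, there is a singular $d$-cocycle $U$ on $M\times M$ with two properties:

- $U$ vanishes on simplices missing the diagonal;
- $U(z\times x)\ne0$ whenever $z$ represents a generator of $H_d(M,M\setminus\{x\};\mathbb F_\ell)$.

Here $\times$ is the cross product of singular chains.

Regard each ordered face $\sigma$ of $X$ as a singular simplex, and write $\phi\sigma$ for its composition with $\phi$. For a singular $k$-simplex $s$ in $M$, with $0\le k\le d$, define $I(s)\in C^{d-k}(X)$ by
$$I(s)(\sigma)=\kappa_k\,U(s\times\phi\sigma),\qquad \kappa_0=1,\quad\kappa_k=(-1)^{k+1}\kappa_{k-1}.$$
Extend $I$ linearly. It has the following properties.

(a) $I(s)(\sigma)=0$ if the image of $s$ misses $\phi(\sigma)$.

(b) $\delta I(s)=I(\partial s)$ for $k\ge1$. This follows from $\delta U=0$ and $\partial(s\times s')=\partial s\times s'+(-1)^ks\times\partial s'$.

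(c) For each point $p$, the cochain $I(p)$ is a witness. Indeed, it is the pullback of the cocycle $U(p\times\cdot)$ on $M$, so it is a coboundary by Lemma 6. By (a), the image of every face in its support contains $p$.

Each $p\in M$ has an open neighbourhood that meets only those images of faces that contain $p$. Call a singular simplex *small* if it lies in one of these neighbourhoods. By Step 1, (a) and (c), every small simplex $s$ of dimension at most $d$ satisfies $\|I(s)\|\le\gamma$.

*Step 3: filling.* By induction on $k$, we define for every small $k$-simplex $s$ a cocycle
$$R(s)=I(s)-J(\partial s)\in C^{d-k}(X)\quad\text{with}\quad\|R(s)\|\le N_k\gamma.$$
For $k<d$ we also define a cochain $J(s)$ with $\delta J(s)=R(s)$ and $\|J(s)\|\le\|R(s)\|$. Both $R$ and $J$ are extended linearly.

For $k=0$ the definition means $R(s)=I(s)$. For $k\ge1$, property (b) and induction give
$$\delta R(s)=I(\partial s)-R(\partial s)=J(\partial\partial s)=0$$
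and
$$\|R(s)\|\le\gamma+(k+1)N_{k-1}\gamma=N_k\gamma.$$

The cocycle $R(s)$ is a coboundary when $k<d$. For $k=0$ this is (c), and for $0<k<d$ it holds because $H^{d-k}(X)=0$. So Lemma 7 provides $J(s)$. We choose $J(s)=0$ whenever $R(s)=0$. By (a) and induction, $J$ then vanishes on every small simplex that misses $\phi(X)$.

For $k=d$, the cochain $R(s)$ is a $0$-cocycle on the connected complex $X$, so it is constant. Since $\|R(s)\|\le N_d\gamma<1$, it is zero. Thus $I(s)=J(\partial s)$ for all small $d$-simplices $s$.

*Step 4: contradiction.* The set $\phi(X)$ is compact. By [8, Lemma 3.27], there is a $d$-chain $z$, with $\partial z$ supported outside $\phi(X)$, that represents a generator of $H_d(M,M\setminus\{x\};\mathbb F_\ell)$ for every $x\in\phi(X)$. After repeated barycentric subdivision, all simplices of $z$ are small.

Step 3 gives $I(z)=J(\partial z)=0$. But $I(z)(v)=\pm U(z\times\phi(v))\ne0$ for every vertex $v$ of $X$. ∎

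## 4. Large boxes in the support of a coboundary

A coboundary in $C^d(X;\mathbb F_\ell)$ is a function on $V$ of the form
$$c(x)=\sum_{i=0}^dc_i(x_{-i}).\tag{4}$$

**Theorem 9.** Fix $d\ge2$ and $0<\gamma_0\le1$. Let $\ell$ be any prime. Suppose that $c:V\to\mathbb F_\ell$ has the form (4) and is nonzero on at least $\gamma_0n^{d+1}$ points. Then $c$ is nowhere zero on some $t$-box with
$$t^{d-1}\ge(1-o(1))\frac{\ln n}{C},\qquad
C=\begin{cases}(d+1)\ln(e/\gamma_0)&\text{if }\ell=2,\\[2pt] 2(d+1)\ln(8^{d+1}e/\gamma_0)&\text{if }\ell>2.\end{cases}$$
The $o(1)$ term depends only on $d$ and $\gamma_0$.

*Proof.* Let $t\ge2$ be the least integer such that $c$ has a zero in every $t$-box. This holds vacuously for $t>n$, so $t$ exists. We will prove that
$$\ln n\le Ct^{d-1}+O_{d,\gamma_0}(t^{d-2}+\ln t).\tag{5}$$
This forces $t\to\infty$ with $n$, and the theorem then follows by taking a $(t-1)$-box.

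The plan is to start with a random list of $t$ vertices in each part. We then replace each list in turn by vertices that behave like its first entry, and show that this loses little entropy.

*Step 1: removing the dependence on $\ell$.* Let $\gamma\ge\gamma_0$ be the density of the support of $c$. For $\xi\in\mathbb R/\mathbb Z$, let $|\xi|$ be its distance from $0$.

At least half of the nonzero residues $j$ modulo $\ell$ satisfy $|j/\ell|\ge1/4$. By averaging, there is a nonzero $\theta\in\mathbb F_\ell$ such that the function
$$u=\theta c/\ell:V\to\mathbb R/\mathbb Z$$
satisfies $|u|\ge1/4$ on a set of density $\gamma'\ge\gamma/2$. If $\ell=2$, then $\gamma'=\gamma$. The function $u$ also has the form (4).

Put $K=8^{d+1}$, and define $q:\mathbb R/\mathbb Z\to\{0,\dots,K\}$ by $q(\xi)=\lceil K\xi\rceil$ for $\xi\in[0,1)$. Points with the same value of $q$ are within $1/K$ of each other, and $q(\xi)=0$ exactly when $\xi=0$.

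Let $h$ be the entropy of $q(u(\sigma))$ for a uniformly random $\sigma\in V$. The binary entropy of $\gamma$ is at most $\gamma\ln(e/\gamma)$. Hence $h\le\gamma\ln(eK/\gamma)$ in general, and $h\le\gamma\ln(e/\gamma)$ if $\ell=2$. In both cases,
$$(d+1)h/\gamma'\le C.\tag{6}$$

*Step 2: resampling.* Let $A_i\in V_i^t$, for $0\le i\le d$, be independent uniformly random lists. For $\alpha\in[t]^{d+1}$, put
$$\xi(\alpha)=u(A_0(\alpha_0),\dots,A_d(\alpha_d)).$$
Each variable $q(\xi(\alpha))$ has entropy $h$. Set $\eta_0=0$ and $\eta_i=2^d4^{i-1}/K$ for $1\le i\le d+1$, so that $\eta_{d+1}=1/8$.

We construct random lists $B_i\in V_i^t$ in the order $i=0,\dots,d$. Write
$$W_i=(B_0,\dots,B_{i-1},A_i,\dots,A_d).$$
A *transversal* of a tuple of lists is a choice of one entry from each list. Let $W_i[\alpha]$ denote the transversal at the positions $\alpha$.

At stage $i$, let $x=A_i(1)$, and let $Y$ consist of the $d$ lists of $W_i$ other than $A_i$. Define
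$$\Gamma=\Gamma(Y,x)=\bigl\{x'\in V_i:\ |u(x',y)-u(x,y)|\le\eta_{i+1}-\eta_i\text{ for all transversals }y\text{ of }Y\bigr\}.$$
Here $x$ and $x'$ are inserted in coordinate $i$. Note that $x\in\Gamma$.

If $|\Gamma|\ge t$, let $B_i$ be a uniformly random list of $t$ distinct elements of $\Gamma$, chosen with fresh randomness. Otherwise let $B_i=(x,\dots,x)$.

The following hold for $0\le i\le d+1$.

(I) For $j\ge i$, the law of $W_i$ is invariant under permutations of the entries of $A_j$.

(II) For all $\alpha$, we have $|u(W_i[\alpha])-\xi(1,\dots,1,\alpha_i,\dots,\alpha_d)|\le\eta_i$.

Both are clear for $i=0$. Property (I) passes from $i$ to $i+1$ because $\Gamma$ does not depend on the order of the entries within the lists of $Y$. Property (II) passes from $i$ to $i+1$ by the triangle inequality, because every entry of $B_i$ lies in $\Gamma$.

*Step 3: labels of small entropy.* Let $\Lambda_0$ be the array of values $q(\xi(1,\beta))$, where $\beta\in[t]^d$ ranges over the tuples with at least one coordinate equal to $1$. For $1\le i\le d$, let $\Lambda_i$ be the array of values $q(\xi(1,\dots,1,\beta))$, where $\beta\in[t]^{d-i}$. By subadditivity,
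$$H(\Lambda_0)\le dt^{d-1}h,\qquad H(\Lambda_i)\le t^{d-i}h\quad(1\le i\le d).\tag{7}$$

**Claim.** At stage $i$, condition on a value of $(Y,\Lambda_i)$. If $x$ and $x'$ are both values of $A_i(1)$ with positive conditional probability, then $x'\in\Gamma(Y,x)$.

First let $i\ge1$, and fix a transversal $y$ of $Y$. By (II), each of $u(x,y)$ and $u(x',y)$ is within $\eta_i$ of a point whose $q$-value is the same entry of $\Lambda_i$. So they differ by at most
$$2\eta_i+1/K\le3\eta_i=\eta_{i+1}-\eta_i.$$

Now let $i=0$. For $\beta\in[t]^d$, put $D(\beta)=u(x',Y[\beta])-u(x,Y[\beta])$. If some coordinate of $\beta$ is $1$, then $|D(\beta)|\le1/K$ by the definition of $\Lambda_0$.

In the difference $D$, the term of (4) that omits coordinate $0$ cancels. Thus $D$ is a sum of $d$ functions, each independent of one coordinate of $\beta$. Therefore
$$\sum_{S\subseteq[d]}(-1)^{|S|}D(\beta^S)=0,$$
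where $\beta^S$ is obtained from $\beta$ by replacing the coordinates in $S$ by $1$. It follows that $|D(\beta)|\le(2^d-1)/K\le\eta_1$ for every $\beta$. This proves the claim.

By the claim, $\Gamma(Y,x)$ almost surely contains the support of the conditional law of $x$ given $(Y,\Lambda_i)$. Hence
$$\mathbb E\ln|\Gamma|\ge H(x\mid Y,\Lambda_i)\ge H(x\mid Y)-H(\Lambda_i).\tag{8}$$

*Step 4: a lower bound on the final entropy.* Given $(Y,x)$, the list $B_i$ is uniform on a set of at least $(|\Gamma|/t)^t$ lists. This is also true when $|\Gamma|<t$. By (8),
$$H(W_{i+1})\ge H(Y)+H(B_i\mid Y,x)\ge H(Y)+tH(x\mid Y)-tH(\Lambda_i)-t\ln t.$$
On the other hand, subadditivity and (I) give
$$H(W_i)=H(Y)+H(A_i\mid Y)\le H(Y)+tH(x\mid Y).$$
Thus $H(W_{i+1})\ge H(W_i)-tH(\Lambda_i)-t\ln t$.

Sum this over $i$, using (7) and $H(W_0)=(d+1)t\ln n$. We obtain
$$H(W_{d+1})\ge(d+1)t\ln n-h\bigl((d+1)t^d+(d-1)t^{d-1}\bigr)-(d+1)t\ln t.\tag{9}$$

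*Step 5: an upper bound on the final entropy.* Let $\mathcal E$ be the event that $|\xi(1,\dots,1)|\ge1/4$. It has probability $\gamma'$. On $\mathcal E$, property (II) gives $|u|\ge1/8$ on every transversal of $W_{d+1}=(B_0,\dots,B_d)$. So $c$ is nonzero on all these transversals.

By the choice of $t$, on $\mathcal E$ some list $B_i$ has a repeated entry. By construction, that list is constant. Hence $W_{d+1}$ takes at most $(d+1)n^{dt+1}$ values on $\mathcal E$. Conditioning on whether $\mathcal E$ occurs, we get
$$H(W_{d+1})\le(d+1)t\ln n-\gamma'(t-1)\ln n+\ln(2d+2).\tag{10}$$

Combining (9) and (10) gives
$$\gamma'(t-1)\ln n\le h\bigl((d+1)t^d+(d-1)t^{d-1}\bigr)+(d+1)t\ln t+\ln(2d+2).$$
Divide by $\gamma'(t-1)$, and use (6) and $\gamma'\ge\gamma_0/2$. This proves (5). ∎

### Proof of Theorem 2

Let $M\not\cong S^d$, and let $\phi:X\to M$ be continuous. Take $\ell$ from Lemma 6, with $\ell=2$ if $M$ is non-compact.

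Proposition 8 gives a coboundary $c\in C^d(X;\mathbb F_\ell)$ whose support has density at least $1/N_d$, and a point $p$ that lies in $\phi(\sigma)$ whenever $c(\sigma)\ne0$. Theorem 9, with $\gamma_0=1/N_d$, gives a box of the required size on which $c$ is nowhere zero. The image of every face of this box contains $p$. The error term in Theorem 9 depends only on $d$, so it is independent of $M$. ∎
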